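\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Qb}{\overline{Q}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Quantitative concavity without boundary estimates]
{Quantitative concavity for parabolic and elliptic equations without boundary estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26B25, 35B50, 35E10, 35K20, 35K91}

\begin{document}

\begin{abstract}
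We give short, self-contained proofs of the quantitative concavity theorems of Gallo, Moraschi and Squassina for
$$u_t-\Delta u=a\,u^q,\qquad 0\le q\le 1,$$
in a bounded convex domain. For $q<1$ we maximize a two-point function and move each point with a speed proportional to a power of $u$. A point on the boundary then stays still, so boundary maxima need not be excluded. The error is carried by one multiplicative constant. The proofs use neither the Hopf lemma nor harmonic concavity. They apply to every bounded convex domain, give better constants, and remove a restriction on the oscillation of $a$. The elliptic estimate and exact power concavity follow in the same way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a convex domain, the torsion function has a concave square root and the first Dirichlet eigenfunction has a concave logarithm. These results go back to Makar-Limanov \cite{ML}, in the plane, and to Brascamp and Lieb \cite{BL}. Korevaar \cite{Kor} and Kennington \cite{Ken} developed a general method for such statements: one applies the maximum principle to the \emph{concavity function}
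$$\CC_v(z_1,z_3,\lambda):=v\big((1-\lambda)z_1+\lambda z_3\big)-(1-\lambda)v(z_1)-\lambda v(z_3)$$
of a transformation $v$ of the solution. For parabolic problems with zero initial datum, concavity in space and time jointly was studied by Kennington \cite{Ken88} and, through concave envelopes, by Ishige and Salani \cite{IS}; see also \cite{ILS}.

If the equation contains a weight which is not concave, one can still look for a lower bound on $\CC_v$. Elliptic results of this kind appear in \cite{BS,ABCS,GS}. The main results of Gallo, Moraschi and Squassina \cite[Theorems 1.5 and 1.6]{GMS} are two such bounds for parabolic equations, one for a linear source and one for a sublinear source. The purpose of this note is to prove both by a much shorter argument.

\smallskip
\textbf{Notation.} Throughout, $\Omega\subset\R^n$ is a bounded convex open set, with no further regularity. We set $Q:=\Omega\times(0,+\infty)$, so that $\partial Q$ consists of the lateral boundary and of $\Ob\times\{0\}$. A function on a closed cylinder over $\Ob$ is \emph{regular} if it is continuous, $C^2$ in $x\in\Omega$ for each $t>0$, and $C^1$ in $t>0$ for each $x\in\Omega$. A \emph{positive solution} is a regular pointwise solution with $u>0$ for $x\in\Omega$, $t>0$. For a function of $z=(x,t)$, the symbol $\CC_v$ refers to both variables, while $\CC^*_v(x_1,x_3,\lambda,t):=\CC_{v(\cdot,t)}(x_1,x_3,\lambda)$. Finally, $f^-:=\max\{-f,0\}$, $\osc(a):=\sup a-\inf a$ and $1/\infty:=0$.

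\begin{theorem}[Quantitative log-concavity]\label{thm_log}
Let $a\colon\Omega\times(0,T]\to\R$ be bounded, and let $u$ be a positive solution of
$$\begin{cases}
u_t-\Delta u=a(x,t)u&\text{in }\Omega\times(0,T],\\
u=0&\text{on }\partial\Omega\times[0,T],
\end{cases}$$
with $u(\cdot,0)$ positive and log-concave in $\Omega$. Set $\delta:=\sup(\CC^*_a)^-$. Then
$$\CC^*_{\log u}(x_1,x_3,\lambda,t)\ge-\delta t\qquad\text{in }\Omega\times\Omega\times[0,1]\times[0,T].$$
\end{theorem}

For a weight $a\colon\Omega\to\R$ with $0<m\le a\le M$ and for $\theta\in[1,+\infty)$, we set
\begin{equation}\label{eq_K}
\delta_\theta:=\sup_{\Omega\times\Omega\times[0,1]}\CC^-_{a^\theta},\qquad
K_\theta:=\Big(1+\frac{\delta_\theta}{m^\theta}\Big)^{\frac1{2\theta+1}},\qquad
K_\infty:=\Big(1+\frac{\osc(a)}{m}\Big)^{\frac12}.
\end{equation}

\begin{theorem}[Quantitative power concavity]\label{thm_power}
Let $q\in[0,1)$, let $a\colon\Omega\to\R$ be measurable with $0<m\le a\le M$, and let $u$ be a positive solution of
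$$\begin{cases}
u_t-\Delta u=a(x)u^q&\text{in }Q,\\
u=0&\text{on }\partial Q.
\end{cases}$$
Then $u$ increases in time to a positive solution $u(\cdot,\infty)$ of the stationary problem. For every $\theta\in[1,+\infty]$, with $\alpha:=\frac{1-q}{2+1/\theta}$, we have
\begin{equation}\label{eq_main}
\CC_{u^\alpha}\ge-(K_\theta-1)\,\|u(\cdot,\infty)\|_{L^\infty(\Omega)}^\alpha
\qquad\text{in }\big(\Ob\times[0,+\infty]\big)^2\times[0,1].
\end{equation}
The constants satisfy
\begin{equation}\label{eq_const}
K_\infty-1\le\frac{\osc(a^2)}{4m^2},\qquad
K_\theta-1\le\frac1{2\theta+1}\min\Big\{\theta\,\frac{\delta_\theta^{1/\theta}}{m},\ \frac{\delta_\theta}{m^\theta}\Big\}\quad(\theta<+\infty).
\end{equation}
\end{theorem}

\begin{theorem}[Elliptic case]\label{thm_ell}
Let $q,a,\theta,\alpha$ be as in Theorem \ref{thm_power}. Let $u\in C^2(\Omega)\cap C(\Ob)$ satisfy $u>0$ and $-\Delta u=a(x)u^q$ in $\Omega$, and $u=0$ on $\partial\Omega$. Then
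$$\CC_{u^\alpha}\ge-(K_\theta-1)\|u\|_{L^\infty(\Omega)}^\alpha\qquad\text{in }\Ob\times\Ob\times[0,1].$$
\end{theorem}

Section \ref{sec_rem} compares the statements and the method with earlier work. Section \ref{sec_prel} contains two elementary lemmas, and Section \ref{sec_proofs} the proofs of the three theorems. Exact concavity is discussed in Section \ref{sec_exact}. In Appendix \ref{sec_app} we check that $\lim_{t\to\infty}u(\cdot,t)$ solves the stationary problem; the concavity argument does not depend on this.

\section{Remarks on the results and on the method}\label{sec_rem}

\begin{remark}[On Theorems \ref{thm_log}--\ref{thm_ell}]
The three theorems contain Theorems 1.5, 1.6 and 1.7 of \cite{GMS}, respectively.
\begin{itemize}
\item In \cite[Theorem 1.5]{GMS} the lower bound is $-eT\delta$. The domain is assumed smooth and strongly convex, and $u$ is $C^1$ up to the boundary with positive interior normal derivative.
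\item The two estimates of \cite[Theorem 1.6]{GMS} are \eqref{eq_main} with $K_\infty-1$ and $K_\theta-1$ replaced by
$$\frac{\osc(a^2)}{m^2}\qquad\text{and}\qquad\frac{\theta}{\theta+1}\,\frac{\delta_\theta^{1/\theta}}{m},$$
so they follow from \eqref{eq_const}. They are proved there under the interior sphere condition and for $u(\cdot,t)\in C^1(\Ob)$.
\item The second of these estimates and its elliptic version also assume $m^\theta\ge M^\theta/2$. This condition is unnecessary, as expected in \cite[Remark 2.3]{GMS}. Moreover, \eqref{eq_const} improves the order of the error from $\delta_\theta^{1/\theta}$ to $\delta_\theta$.
\end{itemize}
\end{remark}

\begin{remark}[On the proofs]
The proof of \cite[Theorem 1.6]{GMS} has three parts which are avoided here.
\begin{itemize}
\item \emph{The boundary.} Extremal points on $\partial Q$ are excluded in \cite[Section 5.2 and Appendix A]{GMS} by the Hopf lemma, by growth estimates at the bottom and at the corner of the cylinder, and by a comparison principle based on Hardy's inequality. We allow such points, since the variation in Lemma \ref{lem_max} does not move them.
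\item \emph{Infinite time.} Extremal points at $t=+\infty$ are treated there through a convergence theorem and the elliptic principle of \cite{BS}. We maximize over a finite cylinder, where the one-sided time derivatives already have the sign we need.
\item \emph{The error.} It is tracked there through harmonic concavity functions and inequalities for products, quotients and differences \cite[Section 4 and Appendix B]{GMS}. We put a factor $K$ in front of the value at the intermediate point, and H\"older's inequality does the rest.
\end{itemize}
In Theorem \ref{thm_log} we compare $u$ with a geometric mean of its values. This mean vanishes when an endpoint is on $\partial\Omega$, so again the boundary needs no study.
\end{remark}

\begin{remark}[On the origin of the ideas]
The two-point method is due to Korevaar \cite{Kor}, and moving the two points at different speeds is due to Kennington \cite{Ken}. The closest earlier computation is the proof of \cite[Theorem 3.1]{IS}. It contains the speeds proportional to $u^\alpha$, the treatment of the time derivative by convexity, and the structure condition of Proposition \ref{prop_exact} below. The same speeds are used by Chau and Weinkove \cite[Section 2]{CW}. Both papers first exclude boundary points by means of the infinite slope of $u^\alpha$, which in \cite{IS} is in part a hypothesis on the solution.

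The factor $K$ amounts to comparing solutions of two different equations, in the spirit of \cite{Sal,ILS}. The geometric mean in the proof of Theorem \ref{thm_log} comes from the method of log-concave envelopes, see \cite{INS,IST}; we use it directly, without viscosity solutions. What we have not found in the literature is the observation that, for power concavity, boundary points need not be excluded at all, and the use of $K$ to estimate $\CC_v$.
\end{remark}

\section{Preliminaries}\label{sec_prel}

Given points $z_1,z_3$ and $\lambda\in(0,1)$, we write
$$\lambda_1:=1-\lambda,\qquad\lambda_3:=\lambda,\qquad z_2:=\lambda_1z_1+\lambda_3z_3.$$
A subscript $i$ on a function denotes evaluation at $z_i$, and $D$ is the spatial gradient. Recall that $z_2$ lies in an open convex set as soon as one endpoint lies in the set and the other in its closure.

\begin{lemma}[Dropping an endpoint]\label{lem_drop}
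Let $g\ge0$ satisfy $\CC_g\ge-\delta$ on an open convex set $A$. If $z_1\in\overline A$ and $z_3\in A$, then $\lambda_3g_3\le g_2+\delta$.
\end{lemma}

\begin{proof}
For $0<\mu<\lambda_3$ we have $z_2=(1-\mu)z+\mu z_3$ with $z$ strictly between $z_1$ and $z_3$ (or equal to both). Thus $z\in A$ and $\mu g_3\le g_2+\delta$. Let $\mu\to\lambda_3$.
\end{proof}

Let now $\alpha\in(0,1)$, and let $u$ be a positive solution of
\begin{equation}\label{eq_general}
u_t-\Delta u=b(x,u,t)\quad\text{in }Q,\qquad u=0\quad\text{on }\partial Q.
\end{equation}
By the chain rule, $v:=u^\alpha$ satisfies
\begin{equation}\label{eq_v}
v_t-\Delta v=c\,\frac{|Dv|^2}{v}+\alpha u^{\alpha-1}b(x,u,t)\quad\text{in }Q,\qquad c:=\frac{1-\alpha}{\alpha}>0.
\end{equation}
We consider the assumption
\begin{itemize}
\item[$(H)$] $s^{\alpha-1}b(x,s,t)$ is strictly decreasing in $s>0$ and nondecreasing in $t>0$.
\end{itemize}

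\begin{lemma}[Monotonicity]\label{lem_mon}
If $(H)$ holds, then $u_t\ge0$ in $Q$.
\end{lemma}

\begin{proof}
Let $h,T>0$, and suppose that $w(x,t):=v(x,t)-v(x,t+h)$ has a positive maximum over $\Ob\times[0,T]$. At a maximum point $v(x,t)>0$, so $(x,t)\in Q$, and therefore $Dw=0$ and $w_t-\Delta w\ge0$. On the other hand, since $Dw=0$ and $w>0$, equation \eqref{eq_v} and $(H)$ give $w_t-\Delta w<0$. Hence $w\le0$.
\end{proof}

\section{Concavity maximum principles up to the boundary}\label{sec_proofs}

\subsection{Logarithmic concavity}

\begin{proof}[Proof of Theorem \ref{thm_log}]
Fix $\lambda\in(0,1)$ and $L>\sup a$. On $\Ob\times\Ob\times[0,T]$ set $u_i:=u(x_i,t)$ and
$$G:=e^{-\delta t}u_1^{\lambda_1}u_3^{\lambda_3},\qquad\Psi:=e^{-Lt}(G-u_2).$$
We have to show that $\Psi\le0$. This holds for $t=0$ by assumption, and when $x_1$ or $x_3$ is on $\partial\Omega$ because then $G=0$. So at a positive maximum of $\Psi$ we would have $x_1,x_3\in\Omega$ and $t>0$. Differentiating there in $x_1$ and in $x_3$, we get
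$$\frac{Du_1}{u_1}=\frac{Du_3}{u_3}=\frac{Du_2}{G}=:\xi.$$
Translate $x_1,x_2,x_3$ by the same vector $y$, and let $\Delta_y$ be the Laplacian at $y=0$. Then
$$\frac{\Delta_yG}{G}=\Delta_y\log G+|D_y\log G|^2
=\sum_{i=1,3}\lambda_i\Big(\frac{\Delta u_i}{u_i}-|\xi|^2\Big)+|\xi|^2
=\sum_{i=1,3}\lambda_i\frac{\Delta u_i}{u_i},$$
and so
\begin{equation}\label{eq_G}
(\partial_t-\Delta_y)G=G\Big(\sum_{i=1,3}\lambda_i\frac{\partial_tu_i-\Delta u_i}{u_i}-\delta\Big).
\end{equation}
The right-hand side equals $G(\lambda_1a_1+\lambda_3a_3-\delta)\le a_2G$. We reach the contradiction
\[0\le e^{Lt}(\partial_t-\Delta_y)\Psi\le(a_2-L)(G-u_2)<0.\qedhere\]
\end{proof}

\subsection{Power concavity}

The next lemma involves no equation. It takes the place of the whole boundary analysis.

\begin{lemma}[Conditions at a maximum]\label{lem_max}
Let $v$ be regular on $\Qb$, positive in $Q$ and zero on $\partial Q$. Fix $K>0$ and $\lambda\in(0,1)$, and suppose that
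$$\Phi(z_1,z_3):=\lambda_1v_1+\lambda_3v_3-Kv_2$$
is positive somewhere in $\Qb\times\Qb$. Then there are $z_1,z_3\in\Qb$ such that, with
$$I:=\{i\in\{1,3\}:z_i\in Q\},\qquad s:=\sum_{i\in I}\lambda_iv_i=\lambda_1v_1+\lambda_3v_3,$$
we have $z_2\in Q$, $s>Kv_2>0$, and
\begin{gather}
Dv_i=KDv_2,\qquad\partial_tv_i\ge K\partial_tv_2\qquad(i\in I),\label{eq_first}\\
\sum_{i\in I}\lambda_iv_i^2\,\Delta v_i\le Ks^2\,\Delta v_2.\label{eq_second}
\end{gather}
\end{lemma}

\begin{proof}
For $T$ large, $\Phi$ has a positive maximum over $(\Ob\times[0,T])^2$, say at $(z_1,z_3)$. Then $s>Kv_2\ge0$, so $I\ne\emptyset$ and $z_2\in Q$. For $i\in I$ we may move $x_i$ freely and decrease $t_i$, which gives \eqref{eq_first}.

Next, for small $y\in\R^n$, replace $x_1,x_3$ by $x_1+v_1y$ and $x_3+v_3y$. This is admissible, because \emph{an endpoint on $\partial Q$ has $v_i=0$ and does not move}. The point $x_2$ becomes $x_2+sy$. Hence
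$$y\mapsto\sum_{i\in I}\lambda_iv(x_i+v_iy,t_i)-Kv(x_2+sy,t_2)$$
has a local maximum at $y=0$. Its Laplacian there is nonpositive, which is \eqref{eq_second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_power}]
Set $v:=u^\alpha$, $K:=K_\theta$ and $\kappa:=K^{2+1/\theta}$. Since $\alpha<1-q$, condition $(H)$ holds, and $v_t\ge0$ by Lemma \ref{lem_mon}. Equation \eqref{eq_v} reads
\begin{equation}\label{eq_v2}
v_t-\Delta v=c\,\frac{|Dv|^2}{v}+\frac{\alpha\,a(x)}{v^{1+1/\theta}}.
\end{equation}
We claim that
\begin{equation}\label{eq_mult}
\lambda_1v_1+\lambda_3v_3\le Kv_2\qquad\text{for all }z_1,z_3\in\Qb,\ \lambda\in(0,1).
\end{equation}
Otherwise take $z_1,z_3$ from Lemma \ref{lem_max}, and set $\xi:=KDv_2$. By the Cauchy--Schwarz inequality, $\sum_{I}\lambda_iv_i^2\ge s^2$. Since $\partial_tv_2\ge0$, \eqref{eq_first} then gives $\sum_I\lambda_iv_i^2\partial_tv_i\ge Ks^2\partial_tv_2$. We subtract \eqref{eq_second}, and use \eqref{eq_v2} and $s>Kv_2$:
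\begin{align*}
c|\xi|^2s+\alpha\sum_{i\in I}\lambda_ia_iv_i^{1-1/\theta}
&=\sum_{i\in I}\lambda_iv_i^2(\partial_tv_i-\Delta v_i)
\ \ge\ Ks^2(\partial_tv_2-\Delta v_2)\\
&=s^2\Big(\frac{c|\xi|^2}{Kv_2}+\frac{\alpha\kappa a_2}{(Kv_2)^{1+1/\theta}}\Big)
\ >\ c|\xi|^2s+\alpha\kappa a_2s^{1-1/\theta}.
\end{align*}
Therefore
\begin{equation}\label{eq_absurd}
\sum_{i\in I}\lambda_ia_iv_i^{1-1/\theta}>\kappa a_2s^{1-1/\theta}.
\end{equation}
If $\theta=+\infty$ this is false, because $a_i\le a_2+\osc(a)\le\kappa a_2$. If $\theta<+\infty$, then
$$\sum_{i\in I}\lambda_ia_i^\theta\le a_2^\theta+\delta_\theta\le(\kappa a_2)^\theta$$
by \eqref{eq_K}, and by Lemma \ref{lem_drop} when $I$ has one element. By H\"older's inequality, the left-hand side of \eqref{eq_absurd} is at most $(\sum_I\lambda_ia_i^\theta)^{1/\theta}s^{1-1/\theta}$, so \eqref{eq_absurd} is false again. This proves \eqref{eq_mult}.

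By \eqref{eq_mult}, $\CC_v\ge-(K-1)v_2\ge-(K-1)\sup_Qu^\alpha$. The monotone limit $u(\cdot,\infty)$ is identified in Lemma \ref{lem_limit}, and $\sup_Qu=\|u(\cdot,\infty)\|_{L^\infty(\Omega)}$. Thus \eqref{eq_main} holds for finite times, and for infinite times by passing to the limit. For $\lambda\in\{0,1\}$ there is nothing to prove.

Finally, \eqref{eq_const} follows from $(1+r)^p\le1+pr$, valid for $r\ge0$ and $0\le p\le1$, together with
\[2m\osc(a)\le\osc(a^2)\qquad\text{and}\qquad1+\delta_\theta/m^\theta\le\big(1+\delta_\theta^{1/\theta}/m\big)^\theta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ell}]
In Lemma \ref{lem_max} and in the proof of \eqref{eq_mult}, replace $Q$ by $\Omega$, maximize over $\Ob\times\Ob$, and delete the time derivatives.
\end{proof}

\section{Further results on exact concavity}\label{sec_exact}

With $K=1$, Lemma \ref{lem_max} also gives the exact power concavity result \cite[Corollary 5.18]{GMS}, without its growth, one-sided Lipschitz and stability assumptions. Compare also \cite[Theorem 3.1]{IS}.

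\begin{proposition}[Exact power concavity]\label{prop_exact}
Let $\alpha\in(0,1)$ and $\beta\in[1,2]$, and let $b\ge0$ satisfy $(H)$. Assume that
$$g(x,t,s):=s^{3-1/\alpha}b(x,s^{1/\alpha},t^\beta)$$
is concave in $Q\times(0,+\infty)$. If $u$ is a positive solution of \eqref{eq_general}, then $v(x,t):=u(x,t^\beta)^\alpha$ is concave in $\Qb$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_mon} and \eqref{eq_v}, we have $v_t\ge0$ and
$$\frac{t^{1-\beta}}{\beta}\,v_t-\Delta v=c\,\frac{|Dv|^2}{v}+\alpha\,\frac{g(z,v)}{v^2}.$$
If $v$ is not concave, apply Lemma \ref{lem_max} with $K=1$, and set $\xi:=Dv_2$. The Cauchy--Schwarz inequality and the concavity of $t^{\beta-1}$ give
$$\sum_{i\in I}\lambda_iv_i^2t_i^{1-\beta}\ge\frac{s^2}{\sum_I\lambda_it_i^{\beta-1}}\ge s^2t_2^{1-\beta}.$$
Hence \eqref{eq_first}, \eqref{eq_second}, $(H)$ and $s>v_2$ yield
$$c|\xi|^2s+\alpha\sum_{i\in I}\lambda_ig(z_i,v_i)\ge s^2\Big(\frac{c|\xi|^2}{v_2}+\alpha\frac{g(z_2,v_2)}{v_2^2}\Big)>c|\xi|^2s+\alpha g(z_2,s).$$
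This contradicts the concavity of $g$; if $I$ has one element, use Lemma \ref{lem_drop} with $A=Q\times(0,+\infty)$.
\end{proof}

\begin{example}
Let $a>0$ be such that $a^\theta$ is concave, or let $a$ be constant if $\theta=+\infty$. Weighted geometric means of positive concave functions are concave, so we recover \cite[Theorems 1.3 and 1.4]{GMS} as follows.
\begin{itemize}
\item Let $b=a(x)t^\gamma s^q$, with $q\in[0,1)$, $\gamma\ge0$, $\beta\in[1,2]$ and $\beta\gamma+1/\theta\le1$. For $\alpha=\frac{1-q}{2+\beta\gamma+1/\theta}$, condition $(H)$ holds and $g=a\,t^{\beta\gamma}s^{1-\beta\gamma-1/\theta}$ is concave.
\item Let $b=a(x)s^p+s^q$, with $\frac13<q<1$ and $\frac{3q-1}2<p<q$. Set $r:=\frac{2(q-p)}{1-q}\in(0,1)$, and let $\theta\ge1/r$. For $\alpha=\frac{1-q}2$ and $\beta=2$, condition $(H)$ holds and $g=a\,s^{1-r}+s$ is concave.
\end{itemize}
\end{example}

\begin{remark}[Exact log-concavity]\label{rem_log}
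In Theorem \ref{thm_log}, replace $au$ by $b(x,u,t)$. Assume that $e^{-r}b(x,e^r,t)$ is concave in $(x,r)$, and that $\partial_sb<L$ for some constant $L$ and all $0<s\le\max u$. With $\delta=0$, the right-hand side of \eqref{eq_G} is at most $b(x_2,G,t)$. At a positive maximum of $\Psi$ we would get
$$0\le b(x_2,G,t)-b(x_2,u_2,t)-L(G-u_2)<0.$$
So $u(\cdot,t)$ is log-concave. This covers the sources $s\log s$, $as$ and $as-s^2$ of \cite[Theorems 1.1 and 1.2]{GMS}, for $a$ concave in $x$ and bounded above. We do not treat strict concavity, which is obtained there from a constant rank theorem.
\end{remark}

\begin{remark}[On the other sources in {\cite[Theorem 1.1]{GMS}}]
In Remark \ref{rem_log}, the quotient $b/s$ must be concave in $\log s$; concavity in $s$ is not enough. In fact log-concavity can be lost for $a=1$ and $f(s)=s\log^q(1+s)$ or $f(s)=s^{q+1}/(1+s^q)$, $0<q\le1$, although these sources are listed in \cite[Theorem 1.1]{GMS}. This follows from a standard local computation, as in \cite[Section 4]{CW}.

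The function $F(r):=e^{-r}f(e^r)$ is positive and nonconstant on $\R$, so $F''(r_0)>0$ for some $r_0$. Let $\ell(x):=r_0+x\cdot e$ with $|e|=1$. Let $\varphi$ be the first Dirichlet eigenfunction of the unit ball, scaled so that $\log\varphi(0)>r_0+1$. Take $\psi$ smooth and convex with $\psi(r)=\max\{r,0\}$ for $|r|\ge1$, and define
$$\log u_0:=\log\varphi-\psi(\log\varphi-\ell).$$
This is a concave nondecreasing function of the concave functions $\log\varphi$ and $\ell$, hence it is concave. Since $u_0=\varphi$ near the boundary, Schauder theory gives a short-time solution of $u_t-\Delta u=f(u)$ with all the regularity and boundary properties required in \cite{GMS}. It is smooth in the interior up to $t=0$. Now $w:=\log u$ solves $w_t=\Delta w+|Dw|^2+F(w)$, and $w(\cdot,0)=\ell$ near the origin. Thus $w_{ee}(0,0)=0$ and $\partial_tw_{ee}(0,0)=F''(r_0)>0$, so $w(\cdot,t)$ is not concave for small $t>0$.
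\end{remark}

\appendix
\section{The stationary limit}\label{sec_app}

Besides the maximum principle for the heat equation, we use here its standard interior estimate (see \cite{Lie}). If $w$ is a continuous distributional solution of $w_t-\Delta w=f$ in $B_{2r}\times(t-1,t+1)$, then $w(\cdot,t)$ is Lipschitz in $B_r$ with constant $C(n,r)(\|w\|_\infty+\|f\|_\infty)$.

\begin{lemma}\label{lem_limit}
Under the assumptions of Theorem \ref{thm_power}, $u$ is strictly increasing in time in $Q$. As $t\to+\infty$, it converges uniformly to a positive weak solution $U\in C(\Ob)\cap H^1_0(\Omega)$ of $-\Delta U=aU^q$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_mon}, $u(x,t+h)-u(x,t)$ is a nonnegative supersolution of the heat equation for each $h>0$. It is positive in $\Omega$ at $t=0$, hence positive in $Q$.

Let $R:=\diam\Omega$, let $N$ be the maximum of $u$ on $\Ob\times[0,T]$, and let $\ell$ be the distance from a supporting hyperplane of $\Omega$. The maximum principle gives $u\le\frac12MN^q\ell(R-\ell)$ on $\Ob\times[0,T]$. Thus $N^{1-q}\le MR^2/8$ for every $T$, and $u\le C\dist(x,\partial\Omega)$ in $Q$.

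Since $u_t\ge0$, both $u_t$ and $\Delta u=u_t-au^q$ are locally integrable, so the equation holds in distributions. By the interior estimate, the increasing limit $U$ is locally Lipschitz in $\Omega$. Together with the bound above, this shows that $U\in C(\Ob)$ and $U=0$ on $\partial\Omega$. The convergence is uniform by Dini's theorem. For $\phi\in C_c^\infty(\Omega)$,
$$\int_\Omega\big(u(\cdot,t+1)-u(\cdot,t)\big)\phi=\int_t^{t+1}\!\!\int_\Omega\big(u\Delta\phi+au^q\phi\big),$$
and letting $t\to+\infty$ gives $-\Delta U=aU^q$. Testing with $\max\{U-\varepsilon,0\}$ and letting $\varepsilon\to0$ gives $U\in H^1_0(\Omega)$.
\end{proof}

As in \cite[Section 5.2]{GMS}, $u(\cdot,\infty)$ denotes this limit. The uniqueness of the positive stationary solution is classical \cite{BO} and is not used above.

\end{document}
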